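# Cauchy modules over a Green functor: a proof by idempotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchadcharam and Street proved that the Cauchy completion of a Green functor $A$ consists of the retracts of finite sums of the modules $A(Y\times -)$. We give a short proof directly from the definitions. A retract is cut out by an idempotent matrix $e$ over $A$. Its adjoint is $Ae$, the unit is $e\otimes e$, and the triangle identities follow at once from the equations defining $eA$ and $Ae$. The same argument describes the Cauchy completion when the indexing category has no duals.

## 1. The theorem and its known proofs

Let $k$ be a commutative ring, $\mathcal E$ an essentially small lextensive category, and $A$ a Green functor on $\mathcal E$ over $k$, not necessarily commutative. A right $A$-module is *Cauchy* if it has a right adjoint in the bicategory of Green functors and bimodules. The Cauchy modules are the objects of the Cauchy completion $\mathcal QA$. The main theorem of [PS] describes them.

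**Theorem 1** ([PS, Theorem 14.3]). *A right $A$-module is Cauchy if and only if it is a retract of a finite direct sum $\bigoplus_j A(Y_j\times -)$.*

**Previous work.** For a finite group and $A$ the Burnside functor, the result was sketched by Bouc [B2, Lemma 2.2] and reproved by Halbig and Zorman [HZ]. Sun [Su, Appendix A] treats Green functors for finite groups. Related results for other enriching categories appear in [EJ, Lemma 3.4] and [LT, §4]. The prototype is the dual basis lemma for rings.

The shortest proofs I know go as follows. For "only if", one can read a retraction off the unit of the adjunction, as in [PS]. Alternatively, one shows that $\operatorname{Hom}_A(M,-)$ preserves colimits and splits a presentation by generators. For "if", one assembles four auxiliary results:

1. The Yoneda embedding is strong monoidal for convolution, so representable Mackey functors have duals.
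2. The free module on an object with a dual is Cauchy. This uses extension of scalars and composition of adjunctions.
3. The free module on the functor represented by $Y$ is $A(Y\times -)$. This is a coend calculation.
4. Cauchy modules are closed under retracts. This uses mates, or the internal-hom criterion for dualizability.

**What is new.** The proof in §3 needs none of these four results. It replaces them with a one-line calculation (Step 2) and an explicit adjunction (Step 3). It also uses no internal homs, projectivity, compactness or symmetry. The "only if" half (Step 1) is the dual basis argument of [PS], shortened by first reducing the unit to a single tensor.

The proof gives more than Theorem 1. It exhibits the adjoint, and it characterizes Cauchy modules without assuming any duals (Theorem 2). For set-valued monoidal functors, this turns the necessary condition of [PS, Proposition 14.2] into a necessary and sufficient one.

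The matrix product used below is the one Bouc uses in the category associated with a Green functor [B1, §3.2].

## 2. Definitions

This section unpacks the statement of Theorem 1.

### The indexing category

Let $\mathcal T$ be an essentially small monoidal category with unit $I$ and finite direct sums. Its hom-sets are commutative monoids, and we assume that $\otimes$ is additive in each variable. We suppress associativity and unit constraints. We write $XY$ for $X\otimes Y$, and $VuU$ for $1_V\otimes u\otimes 1_U$.

We prove Theorem 1 for every such $\mathcal T$ that satisfies:

**(D)** For each $Y$ there are $X$, $c\colon I\to YX$ and $u\colon XY\to I$ with $(Yu)\circ(cY)=1_Y$.

This covers every compact closed category with finite direct sums.

Theorem 1 as stated is the case where $\mathcal T$ is the category of spans in $\mathcal E$ and $\otimes=\times$. Spans are added by taking the coproduct of their apexes. Since finite coproducts in $\mathcal E$ are disjoint and stable under pullback, composition and $\times$ are additive and $X+Y$ is a direct sum. For (D), take $X=Y$ and
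$$c=(1\leftarrow Y\xrightarrow{\Delta}Y\times Y),\qquad u=(Y\times Y\xleftarrow{\Delta}Y\to 1).$$
The apex of $(Yu)\circ(cY)$ is the diagonal of $Y^3$, and both legs are the identity of $Y$.

### Mackey functors, Green functors and modules

A *Mackey functor* is an additive functor $M\colon\mathcal T\to\mathbf{Mod}_k$. We write $f_*$ for $M(f)$, and say that elements of $M(U)$ have *degree* $U$. A *pairing* is a natural family of bilinear maps $M(X)\times N(Y)\to L(XY)$.

The Day convolution [D]
$$(M*N)(U)=\int^{X,Y}\mathcal T(XY,U)\otimes M(X)\otimes_kN(Y)$$
is the target of the universal pairing $(m,n)\mapsto m\otimes n$. By construction, its elements are finite sums of terms $f_*(m\otimes n)$. Its unit is $J=k\otimes\mathcal T(I,-)$, and a morphism $J\to L$ is the same as an element of $L(I)$.

A *Green functor* is a Mackey functor $A$ with an associative pairing $(a,b)\mapsto ab$ and a unit $1\in A(I)$. Modules and bimodules are defined in the same way, by associative unital pairings. The product $M*_AN$ is the objectwise quotient of $M*N$ by the subfunctor generated by the elements $ma\otimes n-m\otimes an$.

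Write $A_Y$ for the right module $U\mapsto A(YU)$. By additivity, the projections of a finite direct sum give an isomorphism $A_{\bigoplus Y_j}\cong\bigoplus A_{Y_j}$. So in Theorem 1 it suffices to consider retracts of a single $A_Y$.

### Cauchy modules

A right module $M$ is *Cauchy* if there are

- a left module $N$,
- a bimodule map $\langle-,-\rangle\colon N*M\to A$ (the counit), and
- an element $\eta\in(M*_AN)(I)$ (the unit)

such that the following two composites are identities:
$$M\xrightarrow{\ z\mapsto\eta\otimes z\ }M*_AN*M\longrightarrow M*_AA\cong M,$$
$$N\xrightarrow{\ w\mapsto w\otimes\eta\ }N*M*_AN\longrightarrow A*_AN\cong N.$$

## 3. Proof of Theorem 1

**Notation.** Let $u\colon XY\to I$ be any morphism. Suppose that $s$ has degree $VX$, that $t$ has degree $YU$, and that $st$ is defined by multiplication or by a module action. Put
$$s\bullet t=(VuU)_*(st),$$
an element of degree $VU$. (For spans of finite sets, a ring $R$, $A(U)=R^U$ and the span $u$ above, this is ordinary matrix multiplication.)

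Since products are natural and associative, $s\bullet t$ is natural in $V$ and $U$, and
$$a(s\bullet t)=(as)\bullet t,\qquad (s\bullet t)a=s\bullet(ta),\qquad \varphi(s\bullet a)=\varphi(s)\bullet a \tag{1}$$
whenever these expressions are defined. Here $a$ lies in $A$ and $\varphi$ is a map of right modules.

Suppose that $\eta=u_*(m\otimes n)$ with $m\in M(X)$ and $n\in N(Y)$. For $z\in M(U)$ and $w\in N(V)$ we have
$$\eta\otimes z=(uU)_*(m\otimes n\otimes z),\qquad w\otimes\eta=(Vu)_*(w\otimes m\otimes n).$$
So the two triangle identities read
$$m\bullet\langle n,z\rangle=z,\qquad \langle w,m\rangle\bullet n=w. \tag{2}$$

**Step 1. A Cauchy module is a retract of some $A_Y$.**

Write $\eta=\sum_j(u_j)_*(m_j\otimes n_j)$ with $u_j\colon X_jY_j\to I$. Let $X=\bigoplus X_j$ and $Y=\bigoplus Y_j$, with projections $p_j$ and $q_j$. Put
$$m=(m_j)_j\in M(X),\qquad n=(n_j)_j\in N(Y),\qquad u=\sum_j u_j\circ(p_j\otimes q_j).$$
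Then $\eta=u_*(m\otimes n)$. The first equation of (2) now says that the module maps
$$i=\langle n,-\rangle\colon M\to A_Y,\qquad r=m\bullet-\colon A_Y\to M$$
satisfy $ri=1_M$.

**Step 2. A retract of $A_Y$ is cut out by an idempotent matrix.**

A retract of $A_Y$ is isomorphic to the fixed submodule of an idempotent endomorphism $p$ of $A_Y$. Choose $X,c,u$ as in (D), and let $\delta=c_*1\in A(YX)=A_Y(X)$. For $a\in A(YU)$,
$$\delta\bullet a=(YuU)_*(cYU)_*a=a.$$
Put $e=p(\delta)\in A(YX)$. By (1),
$$p(a)=p(\delta\bullet a)=e\bullet a.$$
In particular, $e\bullet e=p(p(\delta))=e$. The retract is therefore isomorphic to the right module $eA$ given by
$$(eA)(U)=\{z\in A(YU): e\bullet z=z\}.$$

**Step 3. If $e\in A(YX)$ and $e\bullet e=e$, then $eA$ is Cauchy.**

Define
$$(Ae)(V)=\{w\in A(VX): w\bullet e=w\},\qquad \langle w,z\rangle=w\bullet z.$$
By (1), $Ae$ is a left module and $\langle-,-\rangle\colon Ae*eA\to A$ is a bimodule map. The element $e$ lies in both $(eA)(X)$ and $(Ae)(Y)$, so we may take
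$$\eta=u_*(e\otimes e).$$
The triangle identities (2) become
$$e\bullet(e\bullet z)=z,\qquad (w\bullet e)\bullet e=w.$$
They hold by the definitions of $eA$ and $Ae$. This proves Theorem 1. ∎

## 4. The Cauchy completion without duals

Condition (D) was used only in Step 2. Omitting that step gives the following result.

**Theorem 2.** *Let $\mathcal T$ be as in §2, but do not assume (D). A right $A$-module is Cauchy if and only if it is isomorphic to $eA$ for some $u\colon XY\to I$ and some $e\in A(YX)$ with $(YuX)_*(ee)=e$. Its right adjoint is then $Ae$.*

*The same holds for a lax monoidal functor $A\colon\mathcal T\to\mathbf{Set}$ on any small monoidal category, with set-valued modules.*

*Proof.* Step 3 gives sufficiency and identifies the adjoint. For necessity, take $m,i,r$ from Step 1 and put $e=i(m)$. By (1),
$$ir(a)=i(m\bullet a)=e\bullet a.$$
Hence $e\bullet e=iri(m)=e$, and $i$ identifies $M$ with the fixed submodule $eA$ of $ir$.

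In Steps 1 and 3, additivity served only to write $\eta$ as a single term $u_*(m\otimes n)$. For set-valued functors, every element of the convolution already has that form. ∎

Without (D), being a retract of some $A_Y$ is not sufficient. Take set-valued functors on the discrete monoidal category $(\mathbb N,+)$, and let $A=J$. The shift $U\mapsto A(1+U)$ is the empty functor, so it admits no unit $\eta$.

## 5. Morita equivalence

The paper [PS] ends with a criterion for Morita equivalence, which it quotes from Lindner [L] and Street [St]. For completeness we derive it from (2), using the classical argument for Morita contexts. No novelty is claimed in this section.

The category $\mathcal QA$ is enriched in Mackey functors by
$$[M,M'](U)=\operatorname{Hom}_A(M,M'(U\otimes-)),$$
with composition $(gf)(z)=g(f(z))$. Maps $L\to[M,M']$ correspond to module maps $L*M\to M'$. The module $A=A_I$ is Cauchy, and evaluation at $1$ identifies the Green functor $[A,A]$ with $A$. Two Green functors are *Morita equivalent* if there is an invertible bimodule between them.

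**Theorem 3** ([PS, Theorem 14.4]). *Green functors $A$ and $B$ are Morita equivalent if and only if $\mathcal QA\simeq\mathcal QB$ as enriched categories.*

*Proof.* Let $P$ be an invertible $(A,B)$-bimodule. Then $-*_AP$ is an equivalence of module categories that commutes with the actions $L*-$, so it is an enriched equivalence. It and its inverse preserve Cauchy modules, because a left adjoint composed with an equivalence is a left adjoint.

For the converse, let $M\in\mathcal QA$. The first equation of (2) says that $1_M=u_*(\hat m\hat n)$, where
$$\hat m=(a\mapsto ma)\in[A,M](X),\qquad \hat n=\langle n,-\rangle\in[M,A](Y).$$
So every identity of $\mathcal QA$ lies in the image of composition through $A$. The same holds for $\mathcal QB$ and $B$.

An enriched equivalence therefore gives objects $\alpha,\beta$ of $\mathcal QB$ with $[\alpha,\alpha]\cong A$ and $[\beta,\beta]\cong B$, such that the identity of each lies in the image of composition through the other. Put $P=[\beta,\alpha]$ and $P'=[\alpha,\beta]$. Composition is a bimodule map $\mu\colon P*_BP'\to A$, and $\mu(\theta)=1$ for some $\theta$ of degree $I$.

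We have $\mu(s)t=s\mu(t)$ for all $s,t$ in $P*_BP'$. Indeed, on generators,
$$(pp')q\otimes q'=p(p'q)\otimes q'=p\otimes(p'q)q'=p\otimes p'(qq').$$
Thus $\mu(a\theta)=a$ and $\mu(s)\theta=s\mu(\theta)=s$, so $a\mapsto a\theta$ is inverse to $\mu$. Exchanging $\alpha$ and $\beta$ gives $P'*_AP\cong B$. Hence $P$ is invertible. ∎

## References

[B1] S. Bouc, *Green Functors and G-sets*, Lecture Notes in Math. 1671, Springer, 1997.

[B2] S. Bouc, *The Burnside dimension of projective Mackey functors*, RIMS Kôkyûroku 1440 (2005).

[D] B. Day, *On closed categories of functors*, Lecture Notes in Math. 137, Springer, 1970, 1–38.

[EJ] M. Einollahzadeh and A. Jafari, *Tannakian formalism for fiber functors over tensor categories*, arXiv:1609.03023.

[HZ] S. Halbig and T. Zorman, *Duality in monoidal categories*, arXiv:2301.03545.

[L] H. Lindner, *Morita equivalences of enriched categories*, Cahiers Topologie Géom. Différentielle 15 (1974), 377–397.

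[LT] S. Lack and G. Tendas, *Flat vs. filtered colimits in the enriched context*, arXiv:2107.08612.

[PS] E. Panchadcharam and R. Street, *Mackey functors on compact closed categories*, arXiv:0706.2922.

[St] R. Street, *Enriched categories and cohomology*, Quaestiones Math. 6 (1983), 265–283.

[Su] Z. Sun, *Twisted bicategorical shadows and traces*, arXiv:2609.04660.
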